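\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1} (#2).}

\title{The maximum of a renewal shot noise process at the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
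We consider a centered renewal shot noise process whose inter-shot distribution is attracted to a stable law of index $\alpha\in(1,2]$ and whose response function decays like $t^{-1/\alpha}$. We prove that its maximum over $[0,T]$, multiplied by an explicit constant and centered by $\frac{\alpha}{\alpha-1}\log T-\frac32\log\log T$, converges in distribution to a randomly shifted Gumbel variable. Up to an additive constant, the shift depends on $\alpha$ only. It is the logarithm of the mass of a critical multiplicative chaos, which we construct and which is not Gaussian when $\alpha<2$. We also obtain a rate of convergence and the finite-dimensional limit of the running maximum. For $\alpha=2$ a moment of order greater than two suffices, whereas a finite variance does not.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\xi_1,\xi_2,\ldots$ be independent copies of a positive random variable $\xi$ with mean $\mu<\infty$, and put $S_0:=0$, $S_n:=\xi_1+\ldots+\xi_n$. Given a response function $h$ on $\R^+:=[0,\infty)$, the {\it renewal shot noise process} and its centered version are
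$$Y(t):=\sum_{k\geq0}h(t-S_k)\1_{\{S_k\leq t\}},\qquad Z(t):=Y(t)-\mu^{-1}\int_0^th(y)\dd y,\qquad t\geq0.$$

We first recall what is known when $\xi$ is attracted to a stable law of index $\alpha\in(1,2]$ and $h$ is monotone. If $h$ varies regularly with index greater than $-1/\alpha$, the scaling limit of $Z$ is a fractionally integrated stable process \cite{Iks,IMM}. If $h$ decays fast enough, $Z(t)$ converges in distribution without normalization \cite{IMM,VM}. The critical index $-1/\alpha$ was treated, for $\alpha=2$, by Iksanov, Kabluchko and Marynych \cite{IKM}. Suppose that $\xi$ has a moment of order greater than two and $h(t)\sim t^{-1/2}$. Their theorem states that the finite-dimensional distributions of $(Z(T+T^u)/\sqrt{\log T})_{u\in[0,1]}$ converge to those of a time-reversed Brownian motion plus a Gaussian process with independent values.

This limit has no version in the Skorokhod space. Hence there is no functional limit theorem from which to read off how high the path of $Z$ climbs, or when it first crosses a high level. Such questions have been studied for response functions of short range, see \cite{DO,HT}. To our knowledge, not even the first-order asymptotics of
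$$M(T):=\sup_{0\leq t\leq T}Z(t)$$
is available at the critical index. In this paper we find the limit law of $M(T)$ for all $\alpha\in(1,2]$.

The relevant comparison is with logarithmically correlated fields. Randomly shifted Gumbel limits are known for branching Brownian motion \cite{Bra,LS}, branching random walks \cite{Aid} and Gaussian fields \cite{BDZ,DRZ,Mad}. They are also known for some asymptotically Gaussian models, see for instance \cite{BH,PZ}. These results do not cover $Z$. It has no branching structure, it is a nonlinear function of the $\xi_i$, and $\xi$ need not have exponential moments. For $\alpha<2$ it is not close to a Gaussian field on any scale.

We assume that there is a $\delta>0$ for which one of the following two conditions holds:
\begin{align}
&\alpha=2,\qquad \sigma^2:={\rm Var}\,\xi>0,\qquad \E\xi^{2+\delta}<\infty;\label{A1}\\
&\alpha\in(1,2),\qquad \Prob\{\xi>t\}=c_\xi t^{-\alpha}+O(t^{-\alpha-\delta})\ \text{ as }t\to\infty,\qquad c_\xi>0.\label{A2}
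\end{align}
Put $\theta:=(2\mu^3/\sigma^2)^{1/2}$ in the first case and $\theta:=\big(\mu^{\alpha+1}/(c_\xi\Gamma(2-\alpha))\big)^{1/\alpha}$ in the second. In both cases put
$$\kappa:=\frac1{\alpha-1},\qquad\beta:=\kappa+1=\kappa\alpha,\qquad \mm(T):=\beta\log T-\frac32\log\log T.$$

The limit law is built from the spectrally negative stable L\'evy process $\mathcal S$ with $\E e^{z\mathcal S(1)}=\exp(\kappa z^\alpha)$, $z\geq0$. For $\alpha=2$ this is $\sqrt2$ times a Brownian motion. For $0<\eps\leq u,v\leq1$ define
$$\W_\eps(v):=\beta\log\frac1\eps-\int_0^{v-\eps}(v-y)^{-1/\alpha}\dd\mathcal S(y),\qquad D_\eps(u):=\frac1\eps\int_\eps^u\W_\eps(v)^+e^{-\W_\eps(v)}\dd v,$$
where $w^\pm:=\max(\pm w,0)$. This is the derivative normalization of a critical multiplicative chaos, as introduced for Gaussian fields in \cite{DRSV}. Cascades driven by infinitely divisible noise go back to \cite{BM,SL}.

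\begin{Theorem}\label{main}
Suppose that \eqref{A1} or \eqref{A2} holds and that $h:\R^+\to\R^+$ is nonincreasing with
\begin{equation}\label{Ah}
h(t)=t^{-1/\alpha}+O(t^{-1-\delta}),\quad t\to\infty.
\end{equation}

\noindent{\rm(a)} For every $u\in(0,1]$, $D_\eps(u)$ converges in probability, as $\eps\to0+$, to a random variable $D(u)$. It is almost surely positive and finite and has the law of $u^\beta D(1)$.

\noindent{\rm(b)} There are constants $C_*,c\in(0,\infty)$, depending on $h$ and the law of $\xi$, such that for every $x_0\in\R$
$$\sup_{x\geq x_0}\Big|\Prob\{\theta M(T)-\mm(T)\leq x\}-\E\exp\big(-C_*e^{-x}D(1)\big)\Big|=O\big((\log T)^{-c}\big),\quad T\to\infty.$$

\noindent{\rm(c)} For $0=u_0<u_1<\ldots<u_p=1$ and $x_1\leq\ldots\leq x_p$, with $D(0):=0$,
$$\lim_{T\to\infty}\Prob\{\theta M(u_iT)-\mm(T)\leq x_i,\ 1\leq i\leq p\}=\E\exp\Big(-C_*\sum_{i=1}^pe^{-x_i}\big(D(u_i)-D(u_{i-1})\big)\Big).$$
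\end{Theorem}

\begin{Rem}
The limit in (b) is the law of $\log(C_*D(1))$ plus an independent standard Gumbel variable. By (c), the running maximum converges to an extremal process run with the random clock $D$. Examples of response functions are $(1+t)^{-1/\alpha}$ and $\min(1,t^{-1/\alpha})$. Nonconstant slowly varying factors in $h$ are not covered, and we have no closed formula for $C_*$.
\end{Rem}

\begin{Rem}
Part (b) gives the limit law of the first-passage time $\tau(z):=\inf\{t:Z(t)>z\}$:
$$\lim_{z\to\infty}\Prob\big\{\tau(z)>t\,(\theta z/\beta)^{3/(2\beta)}e^{\theta z/\beta}\big\}=\E\exp\big(-C_*t^\beta D(1)\big),\quad t>0.$$
\end{Rem}

\begin{Rem}
The moment condition in \eqref{A1} is that of \cite{IKM}. It cannot be replaced by $\sigma^2<\infty$, see Remark \ref{sharp}.
\end{Rem}

The centering can be understood as follows. The shots at a distance between $e^s$ and $e^{s+1}$ from $t$ contribute to $\theta Z(t)$ a variable whose Laplace exponent is about $\kappa z^\alpha$. Two instants at distance $e^s$ approximately share the contributions of all larger distances. Thus $\theta Z$ on $[0,T]$ resembles a branching random walk with $\log T$ generations and speed $\min_{z>0}(1+\kappa z^\alpha)/z=\beta$.

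From \cite{Aid,Bra,BDZ,DRZ} we take the use of barriers and exponential tilting, and the separation of a macroscopic and a microscopic range of scales. Our Poisson approximation is in the spirit of \cite{AGG}. Two further points replace the usual Gaussian comparisons and sharp tail estimates. First, $Z(t)$ depends on the past only, so that two-point estimates reduce to one-point conditional bounds. Second, we make all errors powers of $\log T$. Convergence then follows from the Cauchy criterion, and a lower bound of order $(\log T)^{-o(1)}$ is enough to exclude a degenerate limit.

Section \ref{tech} contains the estimates at a single point. Theorem \ref{main} is proved in Section \ref{proo}. The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $h$ and the law of $\xi$, except that $C$ may also depend on $x_0$.

\section{Technical background}\label{tech}

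Put $H(t):=\int_0^th(y)\dd y$, $\nu(t):=\#\{k\geq0:S_k\leq t\}$, $\F_n:=\sigma(\xi_1,\ldots,\xi_n)$ and
$$\zeta_i:=\theta\mu^{-1-1/\alpha}(\mu-\xi_i).$$
The $\zeta_i$ are centered and bounded from above. The constant $\theta$ is chosen so that
\begin{equation}\label{Lambda}
\Lambda(z):=\log\E e^{z\zeta_1}=\kappa z^\alpha+O(|z|^{\alpha+c}),\qquad z\to0,\ {\rm Re}\,z\geq0.
\end{equation}
Under \eqref{A1} this is Taylor's formula. Under \eqref{A2} it follows from
$$\E e^{-z\xi}=1-\mu z+z\int_0^\infty(1-e^{-zt})\Prob\{\xi>t\}\dd t,\qquad\int_0^\infty(1-e^{-zt})t^{-\alpha}\dd t=\kappa\Gamma(2-\alpha)z^{\alpha-1}.$$
On $\R^+$ the function $\Lambda$ is convex and nondecreasing, $\Lambda(s)\leq Cs^\alpha$, and hence $\Lambda'(s)\leq Cs^{\alpha-1}$. Also $|1-\E e^{\ii u\zeta_1}|\leq C|u|^\alpha$ for real $u$. The truncation inequality for characteristic functions gives $\Prob\{|\sum c_i\zeta_i|>t\}\leq Ct^{-\alpha}\sum|c_i|^\alpha$. Thus, for a fixed $p\in(1,\alpha)$, and by Doob's inequality,
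\begin{equation}\label{mom}
\Big\|\sum c_i\zeta_i\Big\|_p\leq C\Big(\sum|c_i|^\alpha\Big)^{1/\alpha},\qquad\E\max_{j\leq n}|\zeta_1+\ldots+\zeta_j|\leq Cn^{1/\alpha}.
\end{equation}

For $0\leq j,r\leq n$ define
\begin{gather*}
V_n^r:=\theta\Big(\sum_{i=0}^rh(S_n-S_{n-i})-\mu^{-1}H(S_n-S_{n-r})\Big),\qquad V_n:=V_n^n=\theta Z(S_n),\\
X_n^r:=\sum_{r<i\leq n}i^{-1/\alpha}\zeta_{n-i+1},\qquad\Delta_n(j):=\zeta_n+\ldots+\zeta_{n-j+1},
\end{gather*}
and let $X_n^r:=0$ for $r>n$. The variable $V_n^r$ is a function of $\xi_{n-r+1},\ldots,\xi_n$ and has the law of $V_r$, while $X_n^r$ is $\F_{n-r}$-measurable. As in \cite{HT}, it is enough to look at the shots, because $Z$ does not increase between them:
\begin{equation}\label{epochs}
\theta M(T)=M_{\nu(T)-1},\qquad\text{where }M_N:=\max_{0\leq n\leq N}V_n.
\end{equation}
Fix $\gamma$ with $1/\alpha<\gamma<(1+1/\alpha)/2$.

\begin{Lemma}\label{lin}
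There is a $j_0$ with the following property. If $j_0\leq r\leq r'\leq n$ and $|\Delta_n(j)|\leq j^\gamma$ for all $j\in[r,r']$, then
$$|(V_n^{r'}-V_n^r)-(X_n^r-X_n^{r'})|\leq Cr^{-c}.$$
\end{Lemma}
\begin{proof}
Write $S_n-S_{n-j}=\mu j+d_j$. For $j\in[r,r']$ we have $|d_j|\leq Cj^\gamma\leq\mu j/2$, provided $j_0$ is large. By \eqref{Ah}, replacing $h(t)$ with $t^{-1/\alpha}$ changes $V_n^{r'}-V_n^r$ by $O(r^{-\delta})$. After this replacement, expand $h$ and $H$ around the points $\mu j$ and put $h_j:=(\mu j)^{-1/\alpha}$.

The terms of order zero sum to $O(r^{-1/\alpha})$, and the quadratic remainders to $O(r^{2\gamma-1-1/\alpha})$. Up to $O(r^{\gamma-1-1/\alpha})$, the linear terms equal
$$\frac\theta\mu\Big(\sum_{j=r}^{r'-1}(h_{j+1}-h_j)d_j-h_{r'}d_{r'}+h_rd_r\Big)=-\frac\theta\mu\sum_{j=r+1}^{r'}h_j(d_j-d_{j-1})=X_n^r-X_n^{r'}.\qedhere$$
\end{proof}

\begin{Lemma}\label{bad}
For all $j\geq1$, $\E[e^{V_j};|\Delta_j(j)|>j^\gamma]\leq C\exp(-j^c)$.
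\end{Lemma}
\begin{proof}
Put $\eta_i:=i^{-1/\alpha}\Delta_i(i)^+$, so that $\E e^{t\eta_i}\leq2\exp(Ct^\alpha)$ for all $t\geq0$. Put
$$\Sigma_j:=\theta\Big(\sum_{i=0}^jh(S_i)-\mu^{-1}H(\mu j)\Big),\qquad\iota:=\max\big(\{0\}\cup\{i:S_i<\mu i/2\}\big).$$
For $i>\iota$, \eqref{Ah} gives $h(S_i)-h(\mu i)\leq C\eta_i/i+Ci^{-1-\delta}$. Since $\sum_{i=1}^jh(\mu i)\leq\mu^{-1}H(\mu j)$, we have, for any $w>0$,
$$\Sigma_j\leq C+\theta h(0)\nu(w)+\theta h(w)\iota+C\sum_{i=1}^j\eta_i/i.$$
The variable $\nu(w)$ has all exponential moments, because $\Prob\{\nu(w)>n\}\leq e^{tw}(\E e^{-t\xi})^n$ for every $t>0$. By Chernoff's bound, $\iota$ has a geometric tail. Fix $w$ so large that $\E e^{6\theta h(w)\iota}<\infty$. Applying H\"older's inequality, and then Jensen's inequality with weights proportional to $1/i$, we get
$$\E e^{2\Sigma_j}\leq\exp\big(C(1+\log j)^2\big).$$

Now $V_j-\Sigma_j=\theta\mu^{-1}(H(\mu j)-H(S_j))$. If $\Delta_j(j)<-j^\gamma$, this is at most $-cj^{\gamma-1/\alpha}$. If $\Delta_j(j)>j^\gamma$, it is at most $C\eta_j$ by concavity of $H$, and $\eta_j>j^{\gamma-1/\alpha}$. Hence
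$$\E[e^{2(V_j-\Sigma_j)};|\Delta_j(j)|>j^\gamma]\leq C\exp(-cj^{\gamma-1/\alpha}),$$
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

From now on $L$ is a large integer, $N$ is an integer, and
$$\ell:=\log N\in[L,2L],\qquad\lambda:=\exp\sqrt{\log L}.$$
We call a quantity {\it negligible} if it is $O(L^{-p})$ for every $p$, uniformly in all other parameters. An event is negligible if its probability is. Thus $\exp(-\lambda^c)$ is negligible, while $\lambda^C=L^{o(1)}$.

Call $n\leq N$ {\it regular} if
$$|\Delta_n(j)|\leq\min(j^\gamma,\lambda j^{1/\alpha})\quad\text{for all }j\in[\lambda,n].$$
Let $n$ be regular and $\lambda\leq r\leq n$. For nonnegative nonincreasing $c_j$, summation by parts bounds $|\sum_{r<j\leq n}c_j\zeta_{n-j+1}|$ by $2\lambda(c_{r+1}r^{1/\alpha}+\sum_{r<j\leq n}c_jj^{1/\alpha-1})$. Taking $c_j=j^{-1/\alpha}\1_{\{j\leq r'\}}$ and $c_j=|j^{-1/\alpha}-(j+d)^{-1/\alpha}|$ gives
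\begin{align}
|X_n^r-X_n^{r'}|&\leq C\lambda(1+\log(r'/r)),&&r'\geq r,\label{R1}\\
|X_{n+d}^{r+d}-X_n^r|&\leq C\lambda|d|/r,&&|d|\leq r/2.\label{R2}
\end{align}
Lemma \ref{lin}, \eqref{R1} and the trivial bound $V_n^{\lceil\lambda\rceil}\leq C\lambda$ give
\begin{equation}\label{R3}
|V_n-V_n^r-X_n^r|\leq Cr^{-c},\qquad V_n^r\leq C\lambda(1+\log r).
\end{equation}

\begin{Lemma}\label{reg}
Let $j_0\leq r\leq n$ and $\widetilde V:=V_n^r+\sum_{r<j\leq n}c_j\zeta_{n-j+1}$, where $\frac12j^{-1/\alpha}\leq c_j\leq j^{-1/\alpha}$. Then $\E e^{\widetilde V}\leq Cn^\kappa$. In particular, $\E e^{V_n}\leq Cn^\kappa$ for all $n\geq1$. If $\lambda\leq r\leq n\leq N$, then $n^{-\kappa}\E[e^{\widetilde V};n\text{ is not regular}]$ is negligible.
\end{Lemma}
\begin{proof}
Put $c_j:=j^{-1/\alpha}$ for $j\leq r$. Let $J$ be the least $i\in[j_0,r]$ such that $|\Delta_n(j)|\leq j^\gamma$ for all $j\in[i,r]$, and let $J:=r$ if there is none. By Lemma \ref{lin},
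$$\widetilde V\leq V_n^i+\sum_{i<j\leq n}c_j\zeta_{n-j+1}+C\quad\text{on }\{J=i\}.$$
The sum is independent of $\xi_{n-i+1},\ldots,\xi_n$. By \eqref{Lambda} its exponential has mean at most $C(n/i)^\kappa$.

If $J=i>j_0$, then $|\Delta_n(j)|>j^\gamma$ for $j=i-1$ or $j=i$. Since $V_n^i\leq V_n^{i-1}+\theta h(0)$, Lemma \ref{bad} yields $\E[e^{\widetilde V};J=i]\leq Cn^\kappa\exp(-i^c)$. This also holds for $i=j_0$, because $V_n^{j_0}\leq C$. The first claim follows, and in the last claim we may discard $\{J>\sqrt\lambda\}$.

Suppose that $J=i\leq\sqrt\lambda$ and that $n$ is not regular. Then $|\Delta_n(i)|\leq\lambda^{\gamma/2}$. Therefore, for one of the $O(L)$ numbers $q=\lambda,2\lambda,4\lambda,\ldots$ not exceeding $n$,
\begin{equation}\label{dev}
\max_{i<j\leq\min(2q,n)}|\Delta_n(j)-\Delta_n(i)|>\tfrac12\lambda^{\gamma-1/\alpha}q^{1/\alpha}.
\end{equation}
Tilt the law of each $\zeta_{n-j+1}$, $j>i$, by $\exp(c_j\zeta_{n-j+1})$, and let $s:=\pm\frac12(2q)^{-1/\alpha}$. For $j\leq2q$ we have $c_j+s\geq0$, and under the tilted measure
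$$\exp\Big(s(\Delta_n(j)-\Delta_n(i))-\sum_{i<l\leq j}(\Lambda(c_l+s)-\Lambda(c_l))\Big)$$
is a martingale in $j$. The sum in the exponent is at most $C|s|\sum_{l\leq2q}l^{1/\alpha-1}\leq C$. By Doob's inequality, \eqref{dev} has tilted probability at most $C\exp(-c\lambda^{\gamma-1/\alpha})$. Multiply this by $C(n/i)^\kappa\E e^{V_i}\leq Cn^\kappa$ and sum over $q$ and $i$.
\end{proof}

\begin{Rem}\label{sharp}
Suppose that $\alpha=2$, $\sigma^2<\infty$ and $\E[\xi^2;\xi>t]\geq(\log t)^{-1/2}$ for large $t$. We have $e^w-1-w\leq w^2/2+C(w^+)^3$ for $w\leq1$, and $e^w-1-w\leq w^2/4$ for $w\leq-4$. Hence $\Lambda(s)\leq s^2(1-c|\log s|^{-1/2})$ for small $s$. Lemmas \ref{lin} and \ref{bad} remain valid, and the first part of the last proof gives
$$\E e^{V_n}\leq C\exp\sum_{j\leq n}\Lambda(j^{-1/2})\leq Cn\exp\big(-c\sqrt{\log n}\big).$$
By Markov's inequality and \eqref{epochs}, $\theta M(T)\leq2\log T-c\sqrt{\log T}$ with probability tending to one. So Theorem \ref{main}(b) fails for such $\xi$.
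\end{Rem}

The next lemma is a standard consequence of smoothing.

\begin{Lemma}\label{coup}
Let $p>1$, $r\geq2$ and $\E|U|^p+\E|U'|^p\leq C$. Suppose that the characteristic functions of $U$ and $U'$ differ by at most $Cr^{-c}$ on $[-r^c,r^c]$. Then $U$ and $U'$ can be coupled so that $\E|U-U'|\leq C'r^{-c'}$, where $C',c'>0$ depend only on $p,C,c$.
\end{Lemma}
\begin{proof}
Add to $U$ and $U'$ independent centered normal variables of variance $r^{-c}$. The two characteristic functions also differ by at most $O(|u|)$ at $u$. By the inversion formula, the distribution functions of the sums therefore differ by $O(r^{-c}\log r)$. Use this on $[-r^{c/2},r^{c/2}]$ and Markov's inequality outside. The $L^1$ distance of the distribution functions is then $O(r^{-c'})$, and it is attained by the quantile coupling.
\end{proof}

For $n\leq N$ and $0\leq s\leq\ell$ put
$$W_n(s):=\beta(\ell-s)-X_n^{\lfloor e^s\rfloor}.$$
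We regard $W_n$ as a walk which starts from $\beta\log(N/n)$ at $s=\log n$ and runs towards smaller $s$. Put $\F_n(s):=\F_{n-\lfloor e^s\rfloor}$. Given $s\leq s'\leq\log n$, let $\Q$ be the measure obtained by tilting the law of each $\zeta_{n-j+1}$, $e^s<j\leq e^{s'}$, by $\exp(j^{-1/\alpha}\zeta_{n-j+1})$. The $\xi_i$ remain independent under $\Q$. By \eqref{Lambda},
\begin{equation}\label{tilt}
\frac{\dd\Prob}{\dd\Q}=(1+O(e^{-cs}))\exp\big(s-s'+W_n(s)-W_n(s')\big),
\end{equation}
where the first factor is deterministic. In particular,
\begin{equation}\label{expW}
\E[e^{-W_n(s)}\mid\F_n(s')]\leq Ce^{s-s'-W_n(s')},\qquad\E e^{-W_n(s)}\leq Ce^{s-\ell}.
\end{equation}

Let $\G$ be the L\'evy process with
$$\log\E e^{-z\G(1)}=\psi(z):=\kappa\big((1+z)^\alpha-1-\alpha z\big),\qquad{\rm Re}\,z\geq-1.$$
It is a centered exponential tilt of $-\mathcal S$, and $\G(1)$ has variance $\alpha$. Since ${\rm Re}\,\psi(\ii u)\leq-c\min(u^2,|u|^\alpha)$, Fourier inversion shows that, for $t\geq1$, the density of $\G(t)$ is bounded by $Ct^{-1/2}$ and its derivative by $Ct^{-1}$.

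We use the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. A centered random walk $(R_j)$ whose steps have variance $\alpha$ and an exponential moment can be coupled with a Brownian motion $\mathcal B$ so that
$$\Prob\Big\{\max_{j\leq n}|R_j-\sqrt\alpha\,\mathcal B(j)|>C\log n+x\Big\}\leq Ce^{-cx},\quad x>0.$$
Together with Doob's inequality on unit intervals, it shows that outside a negligible event
\begin{equation}\label{kmt}
\sup_{t\leq2L}|\G(t)-\sqrt\alpha\,\mathcal B(t)|\leq\lambda,\qquad\sup_{t,t'\leq2L,\ |t-t'|\leq1}\sqrt\alpha\,|\mathcal B(t)-\mathcal B(t')|\leq\lambda.
\end{equation}

A {\it grid} of an interval is a finite subset which contains both endpoints, has gaps of length at most one, and has at most four points in any interval of length one.

\begin{Lemma}\label{walk}
Let $\T$ be a grid of $[s,s']$, where $s$ is large and $s'\leq\log n$. For $u\geq0$ put
$$t:=s'-s,\qquad\omega(\tau):=u+W_n(\tau)-W_n(s'),\qquad\mathcal E:=\{\min_{\T}\omega\geq0\}.$$

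\noindent{\rm(a)} Under $\Q$, $\omega$ can be coupled with $\G$ so that $\E\max_{\tau\in\T}|\omega(\tau)-u-\G(s'-\tau)|\leq Ce^{-cs}$.

\noindent{\rm(b)} If $s\geq\lambda$ and $v\geq\max(u,\lambda)$, then $\Q(\mathcal E\cap\{\omega(s)\leq v\})\leq Cv^3(1+t)^{-3/2}$.

\noindent{\rm(c)} Let $f(w)$ be $e^w\1_{\{w<0\}}$ or $\1_{\{-1\leq w<0\}}$. If $s\geq\lambda$, $t\geq L/2$, $v\geq\lambda^5$ and $u,z\in[v,2L^{1/3}]$, then
$$\E_\Q[f(\omega(s)-z);\mathcal E]=\big(1+O(\lambda^2v^{-1/2})\big)\,c_\alpha uzt^{-3/2},\qquad c_\alpha:=(2/\pi)^{1/2}\alpha^{-3/2}.$$
\end{Lemma}
\begin{proof}
(a) Let $\tau<\tau'$ be consecutive points of $\T$. By \eqref{Lambda}, for ${\rm Re}\,z\geq-1$ and $|z|\leq e^{c\tau}$,
$$\log\E_\Q e^{-z(\omega(\tau)-\omega(\tau'))}=(\tau'-\tau)\psi(z)+O\big((1+|z|)^3e^{-c\tau}\big).$$
Taking $z=\pm1$ bounds the moments of the increment. Taking imaginary $z$ allows us to apply Lemma \ref{coup}. Couple the increments independently and sum the errors.

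(b) Use (a) and \eqref{kmt}. Outside a negligible event, the event in question forces $u+3\lambda+\sqrt\alpha\,\mathcal B$ to stay positive on $[0,t]$ and to end below $v+5\lambda$. The transition density of $\sqrt\alpha\,\mathcal B$ killed at zero is
\begin{equation}\label{killed}
(2\pi\alpha t)^{-1/2}e^{-(u-z)^2/(2\alpha t)}\big(1-e^{-2uz/(\alpha t)}\big)\leq c_\alpha uzt^{-3/2},
\end{equation}
and integration gives the claim. Negligible terms are absorbed because $t\leq2L$.

(c) By (a) and the bound on the density of $\G(t)$, we may replace $\omega(\tau)$ by $u+\G(s'-\tau)$. This causes a negligible error and moves the barrier by at most one.

The function $f$ is negligible on $(-\infty,-\lambda)$. Outside a negligible event, $\G$ oscillates by less than $\lambda\sqrt v$ on $[t-v,t]$. As $z\geq v$, we may therefore drop the constraints at the times in $[t-v,t]$ and integrate out the last increment. This replaces $f(u+\G(t)-z)$ by $\tilde f(u+\G(t-v)-z)$, where $\tilde f(w):=\E f(w+\G(v))$. We have $\int\tilde f=1$ and $|\tilde f'|\leq C/v$. Both the supremum and the integral of $\tilde f$ over $\{|w|>\lambda\sqrt v\}$ are negligible.

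Now use \eqref{kmt} to replace $\G$ by $\sqrt\alpha\,\mathcal B$ on $[0,t-v]$. The remaining constraints are sandwiched between continuous-time barriers at $\pm3\lambda$. The function $\tilde f$ changes by at most $C\lambda/v$ on an interval of length $4\lambda\sqrt v$, and negligibly elsewhere. Finally, at the arguments $t-v$, $u+O(\lambda)$ and $z+O(\lambda\sqrt v)$, the density in \eqref{killed} equals $(1+O(\lambda v^{-1/2}))c_\alpha uzt^{-3/2}$. Collecting the errors proves (c).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proo}

In Steps 1--4 we approximate
$$F_N(x):=\Prob\{M_N\leq\mm(N)+x\}$$
by an expression which depends on $L$ but not on $N$. Steps 5 and 6 identify the limit, and Step 7 returns to continuous time.

Let $x_0-1\leq x\leq2\log L+1$ and put
$$y:=\tfrac32\log\ell-x,\qquad b:=\mm(N)+x=\beta\ell-y.$$
Then $|y|\leq C\log L$ and $e^y\leq CL^{3/2}$. Let $\widetilde V$ be $V_n$, or any variable as in Lemma \ref{reg} with $\lambda\leq r\leq n\leq N$. By that lemma and Markov's inequality,
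\begin{equation}\label{first}
N\,\Prob\{\widetilde V>b\}\leq Ce^y,\qquad N\,\Prob\{\widetilde V>b,\ n\text{ is not regular}\}\ \text{is negligible}.
\end{equation}

The microscopic scales are
$$k:=L^{1/4},\qquad G:=\lfloor e^k\rfloor,\qquad B:=L^2G,\qquad K:=L^2B.$$
The macroscopic scale depends on a free parameter $a\in[k,2k]$:
$$\eps:=e^{-a},\qquad R:=\lfloor\eps N\rfloor,\qquad\rho:=a^{1/20}.$$
Let $\mathcal M$ be the set of multiples of $B$ in $[\eps N,N]$. The {\it blocks} are the sets of integers $A_m:=(m-B+G,m]$, $m\in\mathcal M$.

\step{1}{Paths leading to a high point}
We claim that, outside an event of probability $O(L^{-c})$, every $n\leq N$ with $V_n>b$ satisfies
\begin{equation}\label{good}
n\geq NL^{-2},\quad n\text{ lies in a block},\quad n\text{ is regular},\quad W_n(s)\geq4\rho\ \text{ for all }s\in[k,\ell-a].
\end{equation}
At most $O(NL^{-2})$ indices violate one of the first two properties. So the first three properties follow from \eqref{first}.

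Let $\Omega_0$ be the event that $W_m(s)\geq-\lambda$ for all integers $s\in[\lambda,\ell]$ and all multiples $m\leq N$ of $\lceil e^s/4\rceil$. By \eqref{expW} and a union bound, $\Prob(\Omega_0^c)\leq CLe^{-\lambda}$. Let $n\geq NL^{-2}$ be regular, let $s\in[\lambda,\log n]$ be an integer, and let $m$ be the largest such multiple not exceeding $n$. Then $|W_n(s)-W_m(s)|\leq C\lambda$ by \eqref{R1} and \eqref{R2}. Using \eqref{R1} again for noninteger $s$, we find that on $\Omega_0$
\begin{equation}\label{barrier}
W_n(s)\geq-\lambda^2\quad\text{for all }s\in[\lambda,\log n].
\end{equation}

Suppose further that $V_n>b$ and that the last property in \eqref{good} fails. By \eqref{R1}, $W_n(\tau)\leq5\rho$ for some integer $\tau\in[k,\ell-a]$. Put $U:=V_n^{\lfloor e^\lambda\rfloor}-\beta\lambda$. By \eqref{R3},
$$W_n(\lambda)\leq U+y+1\leq C\lambda^2.$$
The variable $U$ is independent of $(W_n(s))_{s\geq\lambda}$, and $\E e^U\leq Ce^{-\lambda}$ by Lemma \ref{reg}. Apply \eqref{tilt} on $[\lambda,\log n]$. The probability that all of this happens for a given $n$ is at most
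$$\frac{Ce^y}N\sum_\tau\Q\{\text{\eqref{barrier} holds},\ W_n(\tau)\leq5\rho,\ W_n(\lambda)\leq C\lambda^2\}.$$
Apply Lemma \ref{walk}(b), with $v=6\rho$, on $[\tau,\log n]$ and on $[\lambda,\tau]$. Both intervals have length at least $k/2$, so the last sum is at most
$$C\rho^6\sum_\tau(\log n-\tau)^{-3/2}(\tau-\lambda)^{-3/2}\leq C\rho^6k^{-1/2}L^{-3/2}.$$
Summation over $n$ gives $O(\rho^6k^{-1/2})=O(k^{-1/5})$, and the claim follows.

\step{2}{Reduction to blocks}
For $n\in A_m$ put
$$X_{n,m}:=X_n^G-X_n^{K-(m-n)},\qquad U_{n,m}:=V_n^G+X_{n,m}-\beta\log K.$$
These are functions of $\xi_{m-K+1},\ldots,\xi_n$. Let $U_m$ be the largest of those $U_{n,m}$, $n\in A_m$, for which
\begin{equation}\label{admiss}
X_{n,m}\leq\lambda^2\quad\text{and}\quad k^{1/20}\leq U_{n,m}\leq L^{1/3}.
\end{equation}
If there are none, put $U_m:=-\infty$ and $U_me^{U_m}:=0$. The law of $U_m$ depends on $L$, but not on $m$, $N$, $a$ or $x$. Lemma \ref{reg} gives $\E e^{U_{n,m}}\leq C/K$. Hence $\E e^{U_m}\leq CB/K$ and
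$$C_L:=c_\alpha\frac KB\,\E\big[U_me^{U_m}\big]\leq CL^{1/3}.$$

The variable
$$\widetilde V_n:=V_n^G+X_{n,m}+X_m^K=U_{n,m}+\beta\ell-W_m(\log K)$$
has the form considered in Lemma \ref{reg}. If $n$ is regular, then \eqref{R2} and \eqref{R3} give
\begin{equation}\label{close}
|\widetilde V_n-V_n|\leq C\lambda B/K+CG^{-c}\leq1/L.
\end{equation}

Define
$$g(w):=we^{-w}\ \text{ for }w\geq\rho,\qquad g(w):=\rho e^{w-2\rho}\ \text{ for }w<\rho.$$
Then $0<g\leq\rho e^{-\rho}$, and $\log g$ is Lipschitz with constant one. Fix a grid $\T$ of $[\log K,\ell-a]$. Put $w_m:=W_m(\ell-a)$, which is $\F_{m-R}$-measurable, and
$$I_m:=\frac{g(w_m)}{w_me^{-w_m}}\,\1_{\{\rho/2\leq w_m\leq L^{1/3}\}}\,\1_{\{\min_\T W_m\geq\lambda\}}\,\1_{\{W_m(\log K)<U_m+y\}}.$$
The variable $I_m$ is $\F_m$-measurable and takes values in $[0,1]$. Outside an event of probability $O(L^{-c})$,
\begin{equation}\label{sandwich}
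\1_{\{M_N\leq b-1/L\}}\leq\prod_{m\in\mathcal M}(1-I_m)\leq\1_{\{M_N\leq b+1/L\}}.
\end{equation}

To see the first inequality, suppose that $I_m>0$. Then $\widetilde V_n>b$ for some $n\in A_m$. By \eqref{first} we may assume that $n$ is regular, and then $V_n>b-1/L$ by \eqref{close}.

For the second inequality, suppose that $V_n>b+1/L$, where $n\in A_m$ satisfies \eqref{good}. By \eqref{R1} and \eqref{R2}, $W_m\geq3\rho$ on $\T$, $w_m\leq C\lambda k$ and $X_{n,m}\leq C\lambda\log L$. By \eqref{close}, $U_{n,m}>W_m(\log K)-y\geq2\rho$. By \eqref{R3}, $U_{n,m}\leq C\lambda k$. So \eqref{admiss} holds and $I_m=1$.

We next compute the conditional mean of $I_m$. Put
$$p_m:=e^{-x}C_L\frac B{\eps N}\,g(w_m),\qquad\hat p_m:=p_m\1_{\{\rho/2\leq w_m\leq L^{1/3}\}}.$$
Condition on $w_m$ and $U_m$, and apply \eqref{tilt} on $[\log K,\ell-a]$. Then use Lemma \ref{walk}(c) with
$$f(w)=e^w\1_{\{w<0\}},\qquad u=w_m-\lambda,\qquad z=U_m+y-\lambda,\qquad v=\rho/4.$$
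Here $t=\ell-a-\log K$, so that $e^yt^{-3/2}=e^{-x}(1+O(L^{-3/4}))$. Averaging over $U_m$, we obtain
\begin{equation}\label{hazard}
\E[I_m\mid\F_{m-R}]=(1+O(L^{-c}))\,\hat p_m,
\end{equation}
with a deterministic bound on the error.

By \eqref{expW}, $\E e^{-w_m}\leq C\eps$. Moreover, $g(w)\leq\rho e^{-\rho}e^{-w}$ for $w<\rho/2$ and $g(w)\leq L^{1/3}e^{-w}$ for $w\leq L^{1/3}$. For $w>L^{1/3}$, the quantity $g(w)/\eps$ is negligible. Consequently,
\begin{equation}\label{total}
\sum_m\E(p_m-\hat p_m)\ \text{ is negligible},\qquad\sum_m\E(p_m+I_m)\leq CL.
\end{equation}

\step{3}{Poisson approximation}
Let $\Phi:=\exp(-\sum_m\tilde p_m)$. Here either all $\tilde p_m$ vanish, or they are the variables $p_m$ constructed with $x=0$ and with some $\tilde a\in[k,a]$ in place of $a$. The second option is needed only for part (a) of the theorem. We claim that
\begin{equation}\label{poisson}
\E\Big[\Phi\prod_m(1-I_m)\Big]=\E\Big[\Phi\exp\Big(-\sum_mp_m\Big)\Big]+O(L^{-c}).
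\end{equation}

Two facts are used. The first follows from $g\leq\rho e^{-\rho}$: whatever the values of the $\zeta_i$,
\begin{equation}\label{small1}
(R/B)(p_m+\tilde p_m)\ \text{ is negligible}.
\end{equation}
The second is that, almost surely and with a deterministic bound,
\begin{equation}\label{small2}
\sum_{m:\ m'<m<m'+R}\E[I_m\mid\F_{m'}]\ \text{ is negligible},\qquad m'\in\mathcal M.
\end{equation}

To prove \eqref{small2}, first let $m-m'\geq K$, and let $s$ be the largest point of $\T$ with $e^s\leq m-m'$. Then $\F_{m'}\subset\F_m(s)$ and
$$I_m\leq\1_{\{W_m(s)\geq\lambda\}}\exp\big(U_m+y-W_m(\log K)\big).$$
By \eqref{expW}, $\E[I_m\mid\F_{m'}]\leq Ce^{y-\lambda}B/(m-m')$. These terms sum to at most $CLe^{y-\lambda}$.

There remain at most $L^2$ indices $m$ with $m-m'<K$. By \eqref{admiss}, $I_m>0$ requires that $V_n^G\geq\beta\log K+k^{1/20}-\lambda^2$ for some $n\in A_m$. This event is independent of $\F_{m'}$, because $n-G>m-B\geq m'$. By Lemma \ref{reg} its probability is at most $C\exp(\lambda^2-k^{1/20})$. This proves \eqref{small2}.

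Let $q_m:=(1\pm L^{-c})p_m$, with the same sign for all $m$ and with $c$ smaller than in \eqref{hazard}. Put
$$\Pi_m:=\prod_{m'<m}(1-I_{m'}),\qquad\Psi_m:=\Phi\exp\Big(-\sum_{m'>m}q_{m'}\Big).$$
By telescoping,
\begin{equation}\label{tele}
\Phi\Big(\prod_m(1-I_m)-e^{-\sum_mq_m}\Big)=\sum_m\Pi_m\Psi_m(q_m-I_m)+O\Big(\sum_mq_m^2\Big).
\end{equation}
The last term has negligible mean by \eqref{total} and \eqref{small1}.

Replace $\Pi_m$ by $\Pi_m':=\prod_{m'\leq m-R}(1-I_{m'})$. The resulting error has mean at most
$$\sum_{m'}\E\Big[I_{m'}\sum_{m'<m<m'+R}(q_m+I_m)\Big],$$
which is negligible by \eqref{total}, \eqref{small1} and \eqref{small2}.

Next replace $\Psi_m$ by the variable $\Psi_m'$ obtained by setting $\zeta_i=0$ for $m-R<i\leq m$. Put
$$\mathcal H_m:=\Big\{\max_{j\leq R}|\Delta_m(j)|\leq L^2R^{1/\alpha}\Big\}.$$
The terms $\tilde p_{m'}$ with $m'\leq m$ do not change. The terms $q_{m'}$ and $\tilde p_{m'}$ with $m<m'\leq m+L^8R$ have a negligible sum both before and after the change, by \eqref{small1}. For larger $m'$, summation by parts shows that on $\mathcal H_m$ the argument of $g$ changes by at most $C(L^8R)^{-1/\alpha}L^2R^{1/\alpha}\leq CL^{-2}$. These terms are therefore multiplied by $1+O(L^{-2})$. Since
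\begin{equation}\label{elem}
|e^{-\varsigma w}-e^{-w}|\leq C|\varsigma-1|\quad\text{for }w\geq0,\ \varsigma\in[1/2,2],
\end{equation}
we get $|\Psi_m-\Psi_m'|\leq CL^{-2}$ on $\mathcal H_m$. By \eqref{total}, the events $\mathcal H_m$ contribute $O(L^{-1})$ to the mean error.

It remains to bound $\sum_m\E[q_m+I_m;\mathcal H_m^c]$. The event $\mathcal H_m$ is independent of $q_m$, and $\Prob(\mathcal H_m^c)\leq CL^{-2}$ by \eqref{mom}. So the $q_m$ contribute $O(L^{-1})$.

If $I_m>0$, then $\widetilde V_n>b$ for some $n\in A_m$, and by \eqref{first} only regular $n$ matter. For these, $\max_{j\leq\min(R,n)}|\Delta_n(j)|\leq C\lambda R^{1/\alpha}$; for $j<\lambda$ we use that the $\zeta_i$ are bounded from above. Hence $\mathcal H_m^c$ forces $\max_{j\leq m-n}|\Delta_m(j)|>R^{1/\alpha}$. This event is independent of $\widetilde V_n$ and has probability at most $C(B/R)^{1/\alpha}$. By \eqref{first}, the contribution of the $I_m$ is negligible.

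Now $\Pi_m'\Psi_m'\in[0,1]$ is a function of the $\xi_i$ with $i\notin(m-R,m]$, while $I_m$ is $\F_m$-measurable. Thus
$$\E[\Pi_m'\Psi_m'(q_m-I_m)]=\E\big[\Pi_m'\Psi_m'\big(q_m-\E[I_m\mid\F_{m-R}]\big)\big].$$
By \eqref{hazard}, this is nonnegative for the sign $+$, and at most $\E(p_m-\hat p_m)$ for the sign $-$. Using both signs in \eqref{tele}, together with \eqref{total} and \eqref{elem}, we obtain \eqref{poisson}.

\step{4}{Replacing the random walk with a stable process}
Put
$$\widehat D_\eps:=\frac1\eps\int_\eps^1g(\W_\eps(v))\dd v.$$
This variable depends only on $\eps$ and $\mathcal S$.

Fix a small $\eta>0$ and cut the positive integers into runs of length $P:=\lceil N^{1-\eta}\rceil$. By \eqref{Lambda}, \eqref{mom} and Lemma \ref{coup}, $P^{-1/\alpha}(\zeta_1+\ldots+\zeta_P)$ can be coupled with $\mathcal S(1)$ with mean error $O(P^{-c})$. Do this independently for each run. Then the sums of the $N^{-1/\alpha}\zeta_i$ over the runs that meet $[1,N]$ match the increments of $\mathcal S$ over the intervals $[jP/N,(j+1)P/N]$, with total mean error $O(N^\eta P^{-c})$.

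Let $v\in[\eps,1]$ and $|v-m/N|\leq B/N$. The variables $\beta a-w_m$ and $\beta a-\W_\eps(v)$ are linear forms in $(N^{-1/\alpha}\zeta_i)$ and $\dd\mathcal S$, respectively. Their kernels are within $C\eps^{-2}N^{-\eta/\alpha}$, in $L^\alpha[0,1]$, of one and the same function which is constant on the above intervals and bounded by $C\eps^{-1}$. Apply \eqref{mom} and its analogue for $\mathcal S$. Since $\eps^{-1}=N^{o(1)}$, we get $\E|w_m-\W_\eps(v)|\leq N^{-c}$ if $\eta$ is small. As $g$ is bounded and Lipschitz,
$$\E\Big|\sum_mp_m-e^{-x}C_L\widehat D_\eps\Big|\leq N^{-c}.$$
The coupling does not depend on $a$, so it serves for $\tilde\eps:=e^{-\tilde a}$ as well.

Combine this with \eqref{sandwich} and \eqref{poisson}, used at $x\pm1/L$, and with \eqref{elem}. For $\Phi=1$ we obtain
\begin{equation}\label{key}
F_N(x)=\E\exp\big(-e^{-x}C_L\widehat D_\eps\big)+O(L^{-c}),\qquad\log N\in[L,2L],\ a\in[k,2k],
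\end{equation}
for $x_0\leq x\leq2\log L$. By \eqref{first}, $F_N(2\log L)=1-O(L^{-1/2})$. By monotonicity, \eqref{key} therefore holds uniformly in $x\geq x_0$.

For the other choice of $\Phi$ and $x=0$ we obtain
$$\E[\Phi;M_N\leq\mm(N)]=\E\exp\big(-C_L(\widehat D_{\tilde\eps}+\widehat D_\eps)\big)+O(L^{-c}).$$
The left-hand side does not depend on $a$, so we may compare with the case $a=\tilde a$. By \eqref{key}, both $\E e^{-2C_L\widehat D_\eps}$ and $\E e^{-2C_L\widehat D_{\tilde\eps}}$ equal $F_N(-\log2)+O(L^{-c})$. Expanding the square, we conclude that
\begin{equation}\label{L2}
\E\big(e^{-C_L\widehat D_\eps}-e^{-C_L\widehat D_{\tilde\eps}}\big)^2=O(L^{-c}),\qquad a,\tilde a\in[k,2k].
\end{equation}

The main term in \eqref{key} does not involve $N$. Hence $F_N(x)-F_{N'}(x)=O(L^{-c})$ whenever $\log N,\log N'\in[L,2L]$. These errors are summable along a geometrically growing sequence of $L$. So there is a function $F$ such that
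\begin{equation}\label{rate}
\sup_{x\geq x_0}|F_N(x)-F(x)|=O\big((\log N)^{-c}\big)\quad\text{for every }x_0.
\end{equation}
In particular $F(+\infty)=1$. By \eqref{key} and the continuity theorem for Laplace transforms, $C_L\widehat D_\eps$ converges in distribution to a finite variable $D^*\geq0$, and
$$F(x)=\E\exp(-e^{-x}D^*).$$

\step{5}{A lower bound}
We show that
\begin{equation}\label{lower}
1-F_N(0)\geq\lambda^{-C}.
\end{equation}
Since $\lambda^{-C}=L^{-o(1)}$, this and \eqref{rate} imply $F(0)<1$.

Let $x=0$ and $d:=\lceil\lambda^{12}\rceil$. Let $s_0:=A\log\lambda$, where the constant $A\geq2$ is so large that the error in Lemma \ref{walk}(a) is $o(1/d)$ for $s\geq s_0$. Put $r:=\lfloor e^{s_0}\rfloor$.

By monotonicity of $h$ and \eqref{Ah},
$$h(S_i)\geq h(\mu i)-Ci^{-1-1/\alpha}\Delta_i(i)^--Ci^{-1-\delta},\qquad H(S_r)\leq H(\mu r)+Cr^{-1/\alpha}\Delta_r(r)^-.$$
Also $\sum_{i=1}^rh(\mu i)\geq\mu^{-1}H(\mu r)-h(0)$. So $\E(V_r)^-\leq Cs_0$ by \eqref{mom}, and there is a constant $C_1$ with $\Prob\{V_r\geq-C_1s_0\}\geq1/2$. Put $y':=y-(C_1+\beta)s_0-1$.

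For $n\in[N/2,N]$, let $\T_n$ be the grid of $[s_0,\log n]$ consisting of the points $s_0+i$ and $\log n-i$, $0\leq i\leq d$, and the integers between $s_0+d$ and $\log n-d$. Let $E_n$ be the event that
$$V_n^r\geq-C_1s_0,\qquad y'-1\leq W_n(s_0)<y',\qquad W_n(s_0+d)\leq2d,$$
and that, for all $s\in\T_n$,
\begin{equation}\label{three}
W_n(s)\geq\begin{cases}y'-2,&s<s_0+d,\\ \lambda,&s_0+d\leq s\leq\log n-d,\\-1,&s>\log n-d.\end{cases}
\end{equation}
On $E_n$ we have $V_n^r+X_n^r>b+1$. By \eqref{first} and \eqref{R3}, $\bigcup_nE_n$ is contained in $\{M_N>b\}$ up to a negligible event.

{\it First moment.} A random walk with steps distributed as $\G(1)$, or as $-\G(1)$, lies in $[\sqrt d,d]$ after $d$ steps with probability at least $c$. On this event, some cyclic shift of the steps has nonnegative partial sums. So with probability at least $c/d$ the walk also stays nonnegative.

By Lemma \ref{walk}(a), each of the two independent sequences
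$$\big(W_n(\log n-i)-W_n(\log n)\big)_{i\leq d}\quad\text{and}\quad\big(W_n(s_0+i)-W_n(s_0)\big)_{i\leq d}$$
stays above $-1$ and ends in $[\sqrt d-1,d+1]$ with $\Q$-probability at least $c/d$. Given two such sequences, the middle part of $W_n$ starts at a point of $[\sqrt d/2,2d]$. It has to stay above $\lambda$ and to end in a prescribed unit subinterval of $[\sqrt d/2,2d]$. By Lemma \ref{walk}(c) with $v=\lambda^5$, this has probability at least $cL^{-3/2}$. Thus \eqref{tilt} gives
$$\sum_n\Prob(E_n)\geq c\,e^{y'}d^{-2}L^{-3/2}\geq\lambda^{-C}.$$

{\it Second moment.} Let $n'<n$ be in $[N/2,N]$ with $n-n'\geq e^{s_0}$. Let $s$ be the largest point of $\T_n$ with $e^s\leq n-n'$. Then $E_{n'}\in\F_{n'}\subset\F_n(s)$. By \eqref{tilt} on $[s_0,s]$,
$$\Prob(E_n\mid\F_n(s))\leq\frac{Ce^{s_0}}{n-n'}\,\Theta,\qquad\Theta:=e^{y'-W_n(s)}\,\Q(E_n\mid\F_n(s)).$$
In the first case of \eqref{three}, $\Theta\leq e^2$. In the second, $\Theta\leq e^{y-\lambda}$. In the third, Lemma \ref{walk}(b) on $[s_0+d,s]$ gives
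$$\Theta\leq Ce^yL^{-3/2}\sup_{w\geq-1}e^{-w}(w+3d)^3\leq Cd^3.$$
For fixed $n'$, the sum of $1/(n-n')$ over the $n$ in the first or third case is at most $Cd$. Over those in the second case it is at most $CL$. There are at most $e^{s_0}$ indices $n>n'$ not yet considered. Altogether,
$$\sum_{n>n'}\Prob(E_n\cap E_{n'})\leq\lambda^C\,\Prob(E_{n'}).$$
The Cauchy--Schwarz inequality now yields $\Prob(\bigcup_nE_n)\geq\lambda^{-C}$, which proves \eqref{lower}.

\step{6}{Identification of the limit}
We first show that $q:=F(-\infty)=\Prob\{D^*=0\}$ is zero. Since $F(0)<1$ and $F(+\infty)=1$, there is an $\eta\in(0,1)$ with
$$q':=F(0)+1-F(\beta\log(1/\eta))<1.$$
By \eqref{rate}, $\limsup_N\Prob\{\max_{\eta N\leq n\leq N}V_n\leq\mm(N)\}\leq q'$.

The sequence $(V_{N+n}^n)_{n\geq0}$ is a copy of $(V_n)_{n\geq0}$ independent of $\F_N$, and
$$V_{N+n}-V_{N+n}^n=\theta\int_{[0,S_N)}h(S_{N+n}-t)\,\dd(\nu(t)-t/\mu).$$
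The integrand is monotone. So for $n\geq\eta N$ the absolute value of this difference is at most
$$\varrho_N:=Ch(S_{N+\lceil\eta N\rceil}-S_N)\Big(1+\max_{j\leq N}|S_j-\mu j|\Big).$$
The sequence $(\varrho_N)$ is tight by \eqref{mom} and the law of large numbers. For $w>0$ and $x\leq-w$,
$$\Prob\{M_{2N}\leq\mm(N)+x\}\leq F_N(x)\,\Prob\Big\{\max_{\eta N\leq n\leq N}V_n\leq\mm(N)\Big\}+\Prob\{\varrho_N>w\}.$$
Let $N\to\infty$, then $x\to-\infty$, then $w\to\infty$. We obtain $q\leq qq'$, so $q=0$. In particular $F'(0)>0$.

Next we show that $C_L$ converges. Let $L\leq L'\leq2L$. The value $a=2L^{1/4}$ is admissible for both $L$ and $L'$. With $\phi(s):=\E\exp(-s\widehat D_\eps)$ for this $a$, relations \eqref{key} and \eqref{rate} give
$$\phi(C_{L'})=F(0)+O(L^{-c}),\qquad\phi(e^{-x}C_L)=F(x)+O(L^{-c}),\quad|x|\leq1.$$
Take $x=\pm A'L^{-c}$ with a large constant $A'$. Since $\phi$ is decreasing and $F'(0)>0$, it follows that $C_L>0$ and $|\log(C_{L'}/C_L)|\leq A'L^{-c}$. Hence $C_L=C_\infty(1+O(L^{-c}))$ for some $C_\infty\in(0,\infty)$.

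By \eqref{elem}, relation \eqref{L2} now holds with $C_\infty$ in place of $C_L$. Summing the $L^2$ distances over $L=2^j$, we see that $\exp(-C_\infty\widehat D_\eps)$ converges in $L^2$ as $\eps\to0+$. Therefore $\widehat D_\eps$ converges in probability to a variable $D(1)$, and $C_\infty D(1)$ has the law of $D^*$. Thus
\begin{equation}\label{F}
0<D(1)<\infty\ \text{ a.s.},\qquad F(x)=\E\exp\big(-C_\infty e^{-x}D(1)\big).
\end{equation}

It remains to remove the truncation in $g$. Comparing Laplace transforms shows that, for measurable $\chi\geq0$,
$$\eps^{-1}\E\big[e^{-\W_\eps(v)}\chi(\W_\eps(v))\big]=v^\kappa\,\E\chi\big(\beta\log(1/v)+\G(\log(v/\eps))\big).$$
For $v\geq\sqrt\eps$, the density of $\G(\log(v/\eps))$ is at most $Ca^{-1/2}$. Hence
\begin{equation}\label{chi}
\frac1\eps\,\E\int_\eps^1e^{-\W_\eps(v)}\chi(\W_\eps(v))\dd v\leq Ca^{-1/2}\int_\R\chi(w)\dd w+\sqrt\eps\,\sup\chi.
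\end{equation}
The function $\chi(w):=|e^wg(w)-w^+|$ satisfies $\sup\chi\leq2\rho$ and $\int\chi\leq2\rho^2$. So the right-hand side of \eqref{chi} tends to zero. This proves (a) for $u=1$.

Let $u<1$ and $\Xi:=\beta\log(1/u)$. Then $\W_\eps(uv)=\W'_{\eps/u}(v)+\Xi$, where $\W'$ is built from the copy $u^{-1/\alpha}\mathcal S(u\,\cdot)$ of $\mathcal S$. Consequently,
$$D_\eps(u)=u^\beta\,\frac u\eps\int_{\eps/u}^1\big(\W'_{\eps/u}(v)+\Xi\big)^+\exp\big(-\W'_{\eps/u}(v)\big)\dd v.$$
We have $0\leq(w+\Xi)^+-w^+\leq\Xi w^+/\rho+\Xi\1_{\{-\Xi\leq w\leq\rho\}}$. By the case $u=1$ and \eqref{chi}, the shift $\Xi$ may be dropped in the limit. Part (a) follows.

\step{7}{Return to continuous time}
Put $N_\pm:=\lfloor T/\mu\pm T^\gamma\rfloor$. By \eqref{mom}, $N_-\leq\nu(T)-1\leq N_+$ with probability $1-O(T^{1/\alpha-\gamma})$. Moreover,
$$\mm(N_\pm)=\mm(T)-\beta\log\mu+O(1/\log T).$$
The function $F$ is Lipschitz, so \eqref{epochs}, \eqref{rate} and \eqref{F} give (b) with $C_*:=\mu^{-\beta}C_\infty$.

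To prove (c), let $x(v):=x_i$ for $v\in(u_{i-1},u_i]$, and use the level $\mm(N)+x(n/N)$ at the index $n$. Apply Step 1 at the lowest of these levels. Remove from $\mathcal M$ the at most $p$ blocks on which the level is not constant; by \eqref{first} they are negligible. In Steps 2 and 3, $x$ and $y$ now depend on the block, which affects none of the estimates. Step 4 then gives
$$\Prob\big\{M_{\lfloor u_iN\rfloor}\leq\mm(N)+x_i,\ 1\leq i\leq p\big\}=\E\exp\Big(-\frac{C_L}\eps\int_\eps^1e^{-x(v)}g(\W_\eps(v))\dd v\Big)+o(1).$$
By \eqref{chi} and part (a), the right-hand side converges to
$$\E\exp\Big(-C_\infty\sum_{i=1}^pe^{-x_i}\big(D(u_i)-D(u_{i-1})\big)\Big).$$
With probability tending to one, $\lfloor u_iN_-\rfloor\leq\nu(u_iT)-1\leq\lfloor u_iN_+\rfloor$ for all $i$. So (c) follows in the same way as (b). This finishes the proof of Theorem \ref{main}.\qed

\end{document}
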